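\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}

\newcommand{\de}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\mn}{\sqrt{-1}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\tr}[2]{\mathrm{tr}_{#1}{#2}}
\newcommand{\ve}{\varepsilon}
\newcommand{\of}{\omega_{\mathrm{flat}}}
\newcommand{\ofy}{\omega_{\mathrm{flat},y}}
\newcommand{\mS}{\mathcal{S}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Collapsing of the Chern-Ricci flow: a short proof]{A short proof of the collapsing of the Chern-Ricci flow on elliptic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tosatti, Weinkove and Yang showed that on an elliptic bundle over a curve of genus at least two, the normalized Chern-Ricci flow takes every Gauduchon metric exponentially fast to the K\"ahler-Einstein metric of the base, while the rescaled fibers become flat in $C^1$. We give a short proof of their theorem by the maximum principle. A single estimate replaces the bounds for the volume form, the trace, the scalar curvature and the time derivative of the potential on which the original proof rests.
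\end{abstract}

\maketitle

\section{Introduction}

The Chern-Ricci flow deforms a Hermitian metric $\omega=\mn g_{i\ov j}dz^i\wedge d\ov z^j$ in the direction opposite to its Chern-Ricci form $\Ric(\omega)=-\ddbar\log\det g$. It extends the K\"ahler-Ricci flow to arbitrary complex manifolds, and was introduced by Gill \cite{G} and Tosatti-Weinkove \cite{TW}. Its normalized version is
\begin{equation}\label{ncrf}
\frac{\de}{\de t}\omega=-\Ric(\omega)-\omega,\qquad \omega(0)=\omega_0.
\end{equation}
On a complex surface one usually takes $\omega_0$ to be Gauduchon, which means that $\de\db\omega_0=0$. See \cite{TWs} for a survey.

This paper concerns elliptic bundles, that is, locally trivial holomorphic fibrations $\pi:M\to S$ whose fiber is an elliptic curve $E$. The base $S$ is a compact Riemann surface of genus at least $2$, and $\omega_S$ is its K\"ahler-Einstein metric, normalized by $\Ric(\omega_S)=-\omega_S$. For $y\in S$ put $E_y=\pi^{-1}(y)$, and let $\ofy$ be the flat metric on $E_y$ cohomologous to $\omega_0|_{E_y}$. We give a new proof of the following theorem of Tosatti-Weinkove-Yang \cite[Theorem 1.1]{TWY}.

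\begin{theorem}\label{main}
Let $\omega_0$ be a Gauduchon metric on the elliptic bundle $M$, and let $\omega(t)$, $t\ge 0$, solve \eqref{ncrf}. For each $0<\ve<1/8$ there is a constant $C$ such that the following hold.
\begin{enumerate}
\item[(i)] $\|\omega(t)-\pi^*\omega_S\|_{C^0(M,g_0)}\le Ce^{-\ve t}$.
\item[(ii)] Every fiber has diameter at most $Ce^{-t/2}$ with respect to $\omega(t)$, and $(S,\omega_S)$ is the Gromov-Hausdorff limit of $(M,\omega(t))$ as $t\to\infty$.
\item[(iii)] $\|e^t\omega(t)|_{E_y}-\ofy\|_{C^1(E_y,g_0)}\le Ce^{-\ve t}$ for all $y\in S$.
\end{enumerate}
\end{theorem}

Up to a finite cover, every minimal non-K\"ahler surface of Kodaira dimension one is such a bundle, so the theorem also determines the limit of the flow on these surfaces \cite[Corollary 1.2]{TWY}. For K\"ahler initial metrics, collapsing was studied earlier by Song-Tian \cite{ST}, Song-Weinkove \cite{SW}, Gill \cite{G2} and Fong-Zhang \cite{FZ}.

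The proof in \cite{TWY} passes through a long chain of estimates. After bounding the potential and the volume form, it bounds the trace of the metric, using a Phong-Sturm term to handle the torsion. A Schwarz lemma calculation and a Cheng-Yau gradient estimate then control the growth of the scalar curvature, which gives decay of the time derivative of the potential. Two further trace estimates yield (i), and a localized Calabi estimate yields (iii). Fang-Tosatti-Weinkove-Zheng \cite{FTWZ} follow the same route on Inoue surfaces. Sherman-Weinkove \cite{ShW2} shorten it for the continuity equation, an elliptic analogue of the flow in which the potential controls the volume form directly. Angella-Tosatti \cite{AT} improve the convergence on the fibers to $C^\infty$, taking the $C^0$ estimate of \cite{TWY} as input.

Our argument goes from the bound on the potential to (i) in one step. Put $s=e^t$ and write the unnormalized flow as
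$$g=s\,\omega(\log s)=h+\ddbar\psi,$$
where $h$ is an explicit reference metric and $|\psi|\le C\log s$. If $\lambda_1,\lambda_2$ are the eigenvalues of $g$ with respect to $h$, set
\begin{equation}\label{vdef}
v=\sum_i f(\lambda_i),\qquad v^*=\sum_i f(\lambda_i^{-1}),\qquad\text{where } f(\lambda)=\lambda-1-\log\lambda.
\end{equation}
Both functions are nonnegative, and each vanishes exactly where $g=h$. The heat operator $L$ of $g$ satisfies
$$Lv\le Cs^{-1/2}(1+v)(1+v^*),\qquad L\psi=v^*+O(s^{-1}).$$
So at a maximum of $v$ minus a suitable multiple of $\psi$, the function $v^*$ is small, and hence so is $v$. The time derivative of $\psi$ is part of $v^*$ and needs no separate estimate. Nor do we need a preliminary bound for $v$. We put the unknown supremum into the coefficient of $\psi$, and absorb it afterwards because $\psi$ grows so slowly (Lemma \ref{mp}). A second use of the same lemma proves (iii).

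Several ingredients come from earlier work. The semi-flat reference form and the bound for $\psi$ are those of \cite{ST, SW, TWY}. Our exponents, and the idea of playing a trace against a weighted potential, come from \cite[Proposition 7.3]{TWY}. The computation of $Lv$ is a simple version of the second order calculation of Yau \cite{Y} and Cherrier \cite{Ch}, and $v$ is known in statistics as Stein's loss \cite{JS}. Stretching the base coordinate is a familiar device in collapsing problems, see for example \cite{TZ}. The third order estimate is a Bernstein argument in the style of Shi \cite{Shi} (cf. \cite{ShW, JSh}). That a small potential should force a small Hessian is the theme of Savin's theorem \cite{Sa}, which we do not use. Our contribution is to pair $v$ with $v^*$ and to combine this with the absorption argument.

Section \ref{prel} sets up the equation and proves Lemma \ref{mp}. Section \ref{potential} treats $\psi$ and $h$, Sections \ref{decay} and \ref{third} contain the two main estimates, and Section \ref{proofmain} deduces Theorem \ref{main}. The only result about the flow that we quote is its long time existence.

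\section{Preliminaries}\label{prel}

We use the same letter for a real $(1,1)$-form and for its matrix of coefficients, and we write $\omega_S$ for $\pi^*\omega_S$. Constants $C$ may depend on $M$, $\omega_0$ and $\ve$, but never on the point or the time.

\subsection{The semi-flat form and long time existence}
Cover $S$ by finitely many coordinate discs $B$, each relatively compact in a larger coordinate disc over which $\pi$ is trivial. On $\pi^{-1}(B)\cong E\times B$ we use a linear coordinate $w$ on $E$ and the coordinate $z$ on $B$.

On each fiber there is a unique function $\rho_y$ with
$$\omega_0|_{E_y}+\ddbar\rho_y=\ofy,\qquad \int_{E_y}\rho_y\,\ofy=0.$$
In a trivialization this is the Poisson equation on the fixed flat torus $E$, with data depending smoothly on $y$. Hence the $\rho_y$ form a smooth function $\rho$ on $M$. Put $\of=\omega_0+\ddbar\rho$, and write locally
\begin{align*}
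\of&=\mn\,(c\,dw\wedge d\ov w+b\,dz\wedge d\ov w+\ov b\,dw\wedge d\ov z+a\,dz\wedge d\ov z),\\
\omega_S&=\mn\,\sigma(z)\,dz\wedge d\ov z.
\end{align*}
The coefficient $c>0$ is constant on each fiber and proportional to its area $\int_{E_y}\omega_0$. This area is a harmonic function on $S$, because $\de\db\pi_*\omega_0=\pi_*\de\db\omega_0=0$. Therefore $c$ is a constant. The volume form $\Omega=2\of\wedge\omega_S$ has local density a constant multiple of $\sigma$, so
\begin{equation}\label{Omega}
\ddbar\log\Omega=-\Ric(\omega_S)=\omega_S.
\end{equation}

Under the substitution $s=e^t$, $g(s)=s\,\omega(\log s)$, the flow \eqref{ncrf} becomes
\begin{equation}\label{crf}
\de_s g_{k\ov\ell}=\de_k\de_{\ov\ell}\log\det g,\qquad g(1)=\omega_0.
\end{equation}
By \cite[Theorem 1.2]{TW}, on a compact complex manifold \eqref{crf} has a unique maximal solution, defined for $1\le s<1+T$, where $T$ is the supremum of all $\tau\ge0$ such that $\omega_0-\tau\Ric(\omega_0)+\ddbar F>0$ for some smooth function $F$. For $F=\tau\log(\Omega/\omega_0^2)$ this form equals $\omega_0+\tau\omega_S>0$, by \eqref{Omega}. Thus $T=\infty$.

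\subsection{The scalar equation}
Define the reference forms $h$ and the potential $\psi$ by
\begin{equation}\label{ma}
h=\of+(s-1)\omega_S,\qquad \de_s\psi=\log\frac{g^2}{s\Omega},\qquad \psi(1)=-\rho.
\end{equation}
By \eqref{Omega} and \eqref{crf}, the form $g-h-\ddbar\psi$ is independent of $s$. It vanishes at $s=1$, so
$$g=h+\ddbar\psi.$$
Since $\of$ is positive along the fibers, we can fix $s_0\ge2$ such that $h>0$ for $s\ge s_0$. From now on $s\ge s_0$. As $h^2=\of^2+(s-1)\Omega$, we have
\begin{equation}\label{vol}
\left|\log\frac{h^2}{s\Omega}\right|\le\frac{C}{s}.
\end{equation}

\subsection{A maximum principle}
Let $L=\de_s-g^{i\ov j}\de_i\de_{\ov j}$. The next lemma allows us to assume an upper bound $\Lambda$ for the quantity being estimated, provided the resulting bound does not depend on $\Lambda$.

\begin{lemma}\label{mp}
Let $u\ge0$ and $\phi$ be smooth functions on $M\times[s_1,\infty)$ with $|\phi|\le1/4$. Suppose there is a constant $C_0$ such that, for every constant $\Lambda\ge1$ and at every point of $M\times(s_1,\infty)$,
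$$1+u\le\Lambda\quad\text{and}\quad L(u+\Lambda\phi)\ge0\qquad\Longrightarrow\qquad u\le C_0.$$
Then $u$ is bounded.
\end{lemma}

\begin{proof}
Increase $C_0$ so that $u\le C_0$ at time $s_1$. Given $s'>s_1$, let $\Lambda=1+\max_{M\times[s_1,s']}u$. At a maximum point of $u+\Lambda\phi$ on $M\times[s_1,s']$, either $s=s_1$ or $L(u+\Lambda\phi)\ge0$. In both cases $u\le C_0$ there. Hence
$$\Lambda-1-\frac{\Lambda}{4}\le\max_{M\times[s_1,s']}(u+\Lambda\phi)\le C_0+\frac{\Lambda}{4},$$
and $\Lambda\le 2C_0+2$, whatever the value of $s'$.
\end{proof}

\section{Estimates on the potential and the reference metrics}\label{potential}

Let $v$ and $v^*$ be as in \eqref{vdef}. Explicitly,
$$v=\tr{h}{g}-2-\log\frac{\det g}{\det h},\qquad v^*=\tr{g}{h}-2+\log\frac{\det g}{\det h}.$$

\begin{lemma}\label{psi}
We have $|\psi|\le C\log s$ and $|L\psi-v^*|\le C/s$.
\end{lemma}

\begin{proof}
Let $A$ be larger than the constant in \eqref{vol}. At a spatial maximum of $\psi$ we have $g\le h$, so $\de_s\psi<A/s$ by \eqref{ma}. Thus the maximum of $\psi-A\log s$ on any $M\times[s_0,s']$ is attained at time $s_0$. In the same way, the minimum of $\psi+A\log s$ is attained at time $s_0$. This proves the first bound.

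For the second, $g^{i\ov j}\de_i\de_{\ov j}\psi=2-\tr{g}{h}$ and \eqref{ma} give $L\psi=v^*+\log(h^2/s\Omega)$. Now apply \eqref{vol}.
\end{proof}

Next we show that $h$ is almost constant in suitable coordinates. Throughout, $\eta=s^{-1/2}$, the symbol $D$ denotes all first order spatial coordinate derivatives, and $|\cdot|$ is the Euclidean norm of an array of components.

\begin{lemma}\label{coords}
Given $x\in M$ and $s_*\ge s_0$, use the time-independent coordinates $z^1=w$, $z^2=\sqrt{s_*}\,z$ near $x$. Then at $(x,s_*)$,
\begin{equation}\label{hbounds}
C^{-1}I\le h\le CI,\qquad |Dh|+|D^2h|+|D^3h|+|\de_sh|+|D\de_sh|\le C\eta.
\end{equation}
\end{lemma}

\begin{proof}
In these coordinates
$$h_{1\ov1}=c,\qquad h_{2\ov1}=s_*^{-1/2}\,b,\qquad h_{2\ov2}=s_*^{-1}\big(a+(s-1)\sigma\big),$$
where $a,b,\sigma$ are evaluated at $(w,z)=(z^1,s_*^{-1/2}z^2)$. The functions $a$ and $b$ and their derivatives are bounded. Since $\sigma$ depends only on $z$, its derivatives of positive order are $O(\eta)$. This gives the derivative bounds. Also $h=\mathrm{diag}(c,\sigma)+O(\eta)$ at $s=s_*$, which gives the first bound for large $s_*$. For bounded $s_*$ it follows from compactness.
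\end{proof}

All pointwise computations below are made in these coordinates, with $s_*$ equal to the time in question. By the chain rule, the derivative bounds in \eqref{hbounds} hold also for $h^{-1}$ and $\log\det h$.

\section{Decay estimates for the metric}\label{decay}

The goal of this section is the following estimate.

\begin{theorem}\label{pinch}
For $0<\ve<1/8$ we have $v\le Cs^{-2\ve}$, and
$$(1-Cs^{-\ve})\,h\le g\le(1+Cs^{-\ve})\,h.$$
\end{theorem}

We need three elementary facts about $f$. Since $2\log\lambda\le\lambda$, we have $\lambda\le2f(\lambda)+2$, and so
\begin{equation}\label{f1}
\tr{h}{g}\le2v+4,\qquad \tr{g}{h}\le2v^*+4.
\end{equation}
Moreover $f$ tends to infinity at $0$ and at $\infty$, and it is comparable to $(\lambda-1)^2$ on compact subsets of $(0,\infty)$, because $f(1)=f'(1)=0$ and $f''>0$. It follows that
\begin{align}
v^*\le1\quad&\Longrightarrow\quad v\le Cv^*,\label{f2}\\
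v\le A\quad&\Longrightarrow\quad C_A^{-1}\le\lambda_i\le C_A\ \text{ and }\ (\lambda_i-1)^2\le C_A\,v,\label{f3}
\end{align}
where $C_A$ depends only on $A$.

\begin{lemma}\label{evolv}
Let $G=h^{k\ov\ell}g^{i\ov q}g^{p\ov j}\,\de_kg_{p\ov q}\,\de_{\ov\ell}g_{i\ov j}\ge0$. Then
$$Lv\le-\frac12G+C\eta\,(1+v)(1+v^*).$$
\end{lemma}

\begin{proof}
Since $g-h=\ddbar\psi$, we have
\begin{equation}\label{swap}
\de_{\ov j}(g-h)_{k\ov\ell}=\de_{\ov\ell}(g-h)_{k\ov j},\qquad
\de_k\de_{\ov\ell}(g-h)_{i\ov j}=\de_i\de_{\ov j}(g-h)_{k\ov\ell}.
\end{equation}
Expanding the right side of \eqref{crf} and using the second identity gives
\begin{equation}\label{Lg}
Lg_{k\ov\ell}=-g^{i\ov q}g^{p\ov j}\,\de_kg_{p\ov q}\,\de_{\ov\ell}g_{i\ov j}
+g^{i\ov j}\big(\de_k\de_{\ov\ell}h_{i\ov j}-\de_i\de_{\ov j}h_{k\ov\ell}\big).
\end{equation}
Tracing \eqref{crf} with $g$ gives $L\log\det g=0$. Therefore
$$Lv=h^{k\ov\ell}Lg_{k\ov\ell}+g_{k\ov\ell}Lh^{k\ov\ell}+L\log\det h
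-2\,\mathrm{Re}\big(g^{i\ov j}\,\de_ih^{k\ov\ell}\,\de_{\ov j}g_{k\ov\ell}\big).$$
By \eqref{Lg} and \eqref{hbounds}, the sum of the first three terms is at most
$$-G+C\eta\,(1+\tr{h}{g})(1+\tr{g}{h}).$$

For the last term, make a constant linear change of coordinates so that $h=I$ and $g=\mathrm{diag}(\lambda_1,\lambda_2)$ at the point. This change and its inverse are uniformly bounded, so \eqref{hbounds} persists, and
$$G=\sum_{j,k,\ell}\frac{|\de_{\ov\ell}g_{k\ov j}|^2}{\lambda_j\lambda_k}.$$
By the first identity in \eqref{swap}, the last term is at most
$$C\eta\sum_{j,k,\ell}\frac{|\de_{\ov\ell}g_{k\ov j}|+\eta}{\lambda_j}
\le\frac12G+C\eta^2\sum_{j,k}\frac{\lambda_k+1}{\lambda_j}.$$
The lemma now follows from \eqref{f1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pinch}]
Put $\alpha=2\ve$ and $\delta=\frac12-2\alpha>0$. We apply Lemma \ref{mp} to
$$u=s^{\alpha}v,\qquad \phi=-s^{-\delta}\psi.$$
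By Lemma \ref{psi}, $\phi\to0$ uniformly as $s\to\infty$, and
$$L\phi=-s^{-\delta}L\psi+\delta s^{-1-\delta}\psi\le-s^{-\delta}v^*+Cs^{-1}.$$
At a point where $1+u\le\Lambda$ we also have $1+v\le\Lambda$, so Lemma \ref{evolv} gives
$$Lu=s^\alpha Lv+\alpha s^{-1}u\le C\Lambda s^{\alpha-1/2}(1+v^*).$$
Since $\alpha-\frac12=-\delta-\alpha$, at such a point
\begin{equation}\label{key}
L(u+\Lambda\phi)\le\Lambda s^{-\delta}\big(C_1s^{-\alpha}(1+v^*)-v^*\big),
\end{equation}
with $C_1$ independent of $\Lambda$.

Choose $s_1\ge s_0$ so that $|\phi|\le1/4$ and $C_1s^{-\alpha}\le1/2$ for $s\ge s_1$. If $s>s_1$ and the left side of \eqref{key} is nonnegative, then $v^*\le2C_1s^{-\alpha}\le1$. By \eqref{f2} this gives $u\le C_0$, with $C_0$ independent of $\Lambda$. Lemma \ref{mp} shows that $u$ is bounded on $M\times[s_1,\infty)$, and hence on $M\times[s_0,\infty)$. This is the first assertion, and the second follows from \eqref{f3}.
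\end{proof}

\section{The third order estimate}\label{third}

Let $\Gamma^p_{mk}=h^{p\ov q}\de_mh_{k\ov q}$ be the Christoffel symbols of the Chern connection of $h$. The covariant derivative of $g$ is the tensor
$$X_{mk\ov\ell}=\de_mg_{k\ov\ell}-\Gamma^p_{mk}g_{p\ov\ell},$$
and $\mS=|X|_h^2$ is a smooth function on $M\times[s_0,\infty)$.

\begin{theorem}\label{c3}
We have $\mS\le Cs^{-1/3}$.
\end{theorem}

By Theorem \ref{pinch} and \eqref{f3}, the functions $v$, $v^*$ and, in our coordinates, the matrices $g$, $g^{-1}$ are now bounded. So it suffices to count derivatives, and the precise form of the error terms is irrelevant.

\begin{lemma}\label{evolS}
There are constants $C,c_0>0$ such that
$$L\mS\le C(\mS^2+s^{-2/3}),\qquad Lv\le-c_0\mS+Cs^{-1/2}.$$
\end{lemma}

\begin{proof}
By \eqref{hbounds}, each of $\Gamma$, $D\Gamma$, $D^2\Gamma$ and $\de_s\Gamma$ is $O(\eta)$. In particular $\mS\le C(|Dg|^2+\eta^2)\le C(G+\eta^2)$, and the second inequality follows from Lemma \ref{evolv}.

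For the first, put $r=|X|+\eta$. The antiholomorphic derivatives of $g$ are conjugates of the holomorphic ones, so the definition of $X$ gives
\begin{equation}\label{Dg}
|Dg|\le Cr,\qquad |D^2g|\le C(|DX|+\eta+\eta r).
\end{equation}
We let $L$ act on components. From \eqref{Lg} and the identity
$$L\de_mg=\de_mLg+(\de_mg^{i\ov j})\,\de_i\de_{\ov j}g$$
we obtain
$$|Lg|\le C(r^2+\eta),\qquad |L\de_mg|\le C(r|D^2g|+r^3+\eta r+\eta).$$
The product rule gives $|L(\Gamma^p_{mk}g_{p\ov\ell})|\le C\eta(1+r+r^2)$. Since $\eta\le1$, both $\eta r$ and $\eta r^2$ are at most $\eta+r^3$. Together with \eqref{Dg}, this shows that
$$|LX|\le C(r|DX|+r^3+\eta).$$

Now $\mS$ is a uniformly positive Hermitian form in $X$, whose coefficients are products of entries of $h^{-1}$. Their first and second spatial derivatives and their time derivative are $O(\eta)$. Hence
\begin{align*}
L\mS&\le-C^{-1}|DX|^2+C\big(|X||LX|+\eta|X||DX|+\eta|X|^2\big)\\
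&\le-C^{-1}|DX|^2+C\big(r^2|DX|+r^4+\eta r\big)\\
&\le C(r^4+\eta^{4/3}).
\end{align*}
The second line uses $\eta\le r$ and $\eta r^2\le\eta r+r^4$, and the third uses Young's inequality twice. Finally, $r^4\le C(\mS^2+\eta^4)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{c3}]
Let $u=s^{1/3}\mS$. At a point where $1+u\le\Lambda$, Lemma \ref{evolS} gives
$$Lu\le\tfrac13s^{-2/3}\mS+Cu\,\mS+Cs^{-1/3}\le C_2\Lambda\mS+Cs^{-1/3},$$
with $C_2$ independent of $\Lambda$. Take $\phi=c_0^{-1}(C_2+1)\,v$. Then at such a point
$$L(u+\Lambda\phi)\le\Lambda\big(-\mS+C_3s^{-1/3}\big),$$
with $C_3$ independent of $\Lambda$. If the left side is nonnegative, then $u\le C_3$. By Theorem \ref{pinch} we have $|\phi|\le1/4$ for all large $s$, so Lemma \ref{mp} shows that $u$ is bounded.
\end{proof}

\section{Proof of the main theorem}\label{proofmain}

\begin{proof}[Proof of Theorem \ref{main}]
It is enough to consider large $t$. From $h(s)=h(s_0)+(s-s_0)\omega_S$ we get
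$$(s-s_0)\,\omega_S\le h\le s\,\omega_S+C\omega_0.$$
Since $\omega(t)=g/s$ and $\omega_S\le C\omega_0$, Theorem \ref{pinch} gives
\begin{equation}\label{sandwich}
(1-\kappa)\,\omega_S\le\omega(t)\le\omega_S+\kappa\,\omega_0,\qquad \kappa=Ce^{-\ve t}.
\end{equation}
This proves (i).

On a fiber, $h$ restricts to $\ofy$. Hence $\omega(t)|_{E_y}\le Ce^{-t}\ofy$, which gives the diameter bound in (ii). Let $d_t$ and $d_S$ be the distance functions of $\omega(t)$ and $\omega_S$. Given $x,x'\in M$, take a minimizing geodesic in $S$ from $\pi(x)$ to $\pi(x')$. Lift it to a path that starts at $x$ and is $g_0$-orthogonal to the fibers, and then continue to $x'$ along a shortest $g_0$-path in the fiber. The resulting path has $g_0$-length at most $C$, and its projection has length $d_S(\pi(x),\pi(x'))$. Apply the upper bound in \eqref{sandwich} to this path, and the lower bound to all paths from $x$ to $x'$. We find
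$$\sqrt{1-\kappa}\;d_S(\pi(x),\pi(x'))\le d_t(x,x')\le d_S(\pi(x),\pi(x'))+C\sqrt\kappa.$$
Thus the surjection $\pi:(M,d_t)\to(S,d_S)$ has distortion tending to zero, which proves the Gromov-Hausdorff convergence.

For (iii), recall that the fiber coordinate $z^1=w$ was not rescaled, and that
$$e^t\omega(t)|_{E_y}-\ofy=(g_{1\ov1}-c)\,\mn\,dw\wedge d\ov w.$$
Theorem \ref{pinch} gives $|g_{1\ov1}-c|\le Ce^{-\ve t}$. Theorem \ref{c3} and \eqref{Dg} give $|\de_wg_{1\ov1}|\le Ce^{-t/6}$. On our finitely many charts, the $C^1(E_y,g_0)$ norm is equivalent to the $C^1$ norm in the coordinate $w$, uniformly in $y$. This proves (iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} Angella, D., Tosatti, V. {\em Leafwise flat forms on Inoue-Bombieri surfaces}, J. Funct. Anal. {\bf 285} (2023), 110015, arXiv:2106.16141.

\bibitem{Ch} Cherrier, P. {\em \'Equations de Monge-Amp\`ere sur les vari\'et\'es hermitiennes compactes}, Bull. Sci. Math. (2) {\bf 111} (1987), 343--385.

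\bibitem{FTWZ} Fang, S., Tosatti, V., Weinkove, B., Zheng, T. {\em Inoue surfaces and the Chern-Ricci flow}, J. Funct. Anal. {\bf 271} (2016), 3162--3185, arXiv:1501.07578.

\bibitem{FZ} Fong, F.T.-H., Zhang, Z. {\em The collapsing rate of the K\"ahler-Ricci flow with regular infinite time singularity}, J. Reine Angew. Math. {\bf 703} (2015), 95--113.

\bibitem{G} Gill, M. {\em Convergence of the parabolic complex Monge-Amp\`ere equation on compact Hermitian manifolds}, Comm. Anal. Geom. {\bf 19} (2011), 277--303.

\bibitem{G2} Gill, M. {\em Collapsing of products along the K\"ahler-Ricci flow}, Trans. Amer. Math. Soc. {\bf 366} (2014), 3907--3924.

\bibitem{JS} James, W., Stein, C. {\em Estimation with quadratic loss}, Proc. Fourth Berkeley Sympos. Math. Statist. and Prob., Vol. I, 361--379, Univ. California Press, 1961.

\bibitem{JSh} Jian, W., Shi, Y. {\em A ``boundedness implies convergence'' principle and its applications to collapsing estimates in K\"ahler geometry}, arXiv:1904.11261.

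\bibitem{Sa} Savin, O. {\em Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations {\bf 32} (2007), 557--578.

\bibitem{ShW} Sherman, M., Weinkove, B. {\em Local Calabi and curvature estimates for the Chern-Ricci flow}, New York J. Math. {\bf 19} (2013), 565--582.

\bibitem{ShW2} Sherman, M., Weinkove, B. {\em The continuity equation, Hermitian metrics and elliptic bundles}, J. Geom. Anal. {\bf 30} (2020), 762--776, arXiv:1809.08710.

\bibitem{Shi} Shi, W.-X. {\em Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. {\bf 30} (1989), 223--301.

\bibitem{ST} Song, J., Tian, G. {\em The K\"ahler-Ricci flow on surfaces of positive Kodaira dimension}, Invent. Math. {\bf 170} (2007), 609--653.

\bibitem{SW} Song, J., Weinkove, B. {\em An introduction to the K\"ahler-Ricci flow}, Lecture Notes in Math. {\bf 2086}, 89--188, Springer, 2013.

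\bibitem{TW} Tosatti, V., Weinkove, B. {\em On the evolution of a Hermitian metric by its Chern-Ricci form}, J. Differential Geom. {\bf 99} (2015), 125--163.

\bibitem{TWs} Tosatti, V., Weinkove, B. {\em The Chern-Ricci flow}, arXiv:2107.12928.

\bibitem{TWY} Tosatti, V., Weinkove, B., Yang, X. {\em Collapsing of the Chern-Ricci flow on elliptic surfaces}, Math. Ann. {\bf 362} (2015), 1223--1271, arXiv:1302.6545.

\bibitem{TZ} Tosatti, V., Zhang, Y. {\em Infinite-time singularities of the K\"ahler-Ricci flow}, Geom. Topol. {\bf 19} (2015), 2925--2948, arXiv:1408.6320.

\bibitem{Y} Yau, S.-T. {\em On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. {\bf 31} (1978), 339--411.

\end{thebibliography}

\end{document}
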